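\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Bary}{Bar}
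\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Optimal assumptions for exact integrability]{Optimal assumptions for the exact integrability of cotangent vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,d,m)$ be a metric measure space, $f\in W^{1,2}(X,m)$, and $v$ a square integrable cotangent vector field for the measure $f^2m$. Recovering a wave function from these hydrodynamic data amounts to solving $Dw=iwv$ with $|w|=1$. Bianchini proved that a solution exists when the circuitation of $v$ along almost every closed curve lies in $2\pi\Z$, provided that $X$ is an $MCP(K,N)$ space which is non-branching or has $m=\mathcal H^N$.

We obtain the same conclusion, including the description of all solutions, without curvature, dimension, doubling or Poincar\'e assumptions. It is enough that, locally,
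\[
\int u^2\log u^2\,dm\le \Theta\big(\|\lip u\|_2\big)\quad\text{for }\|u\|_2=1,\qquad\text{with}\quad\int_1^\infty\frac{\Theta(s)}{s^2}\,ds<\infty .
\]
This is much weaker than a Sobolev inequality with any exponent larger than $2$. The integral condition is optimal: for every regular $\Theta$ which violates it there is a compact counterexample. The method also covers $CD(K,\infty)$ spaces under a $\log\log$ condition on covering numbers. Finally, we give a condition on almost closed curves which is necessary and sufficient for the existence of $w$ in every metric measure space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

In Quantum Hydro-Dynamics a wave function $\psi\in H^1(\R^d,\C)$ is replaced by its density $\rho=|\psi|^2$ and its current $J=\Im(\bar\psi\nabla\psi)$, and one would like to know which pairs $(\rho,J)$ of finite energy arise in this way. Set $f=\sqrt\rho$ and $v=J/\rho$, and look for $\psi=fw$ with $|w|=1$. The equation for the phase is then
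\begin{equation}\label{E:main}
Dw=iwv .
\end{equation}
The difficulty comes from the vacuum: $v$ is square integrable only for the measure $f^2\mathcal L^d$, and the set $\{f=0\}$ has no regularity. Antonelli, Marcati and Zheng \cite{AMZ1,AMZ2} reconstructed $\psi$ in dimension one, for radial data, and in the plane when the vacuum consists of isolated quantized vortices.

Bianchini \cite{Bia} treated an arbitrary vacuum, and placed the question in a metric measure space $(X,d,m)$. Given $0\ne f\in W^{1,2}(X,m)$, let
\begin{equation}\label{E:mu}
\mu=\frac{f^2m}{\|f\|_2^2},\qquad v\in L^2(T^*X,\mu).
\end{equation}
A necessary condition for \eqref{E:main} is that $v$ has \emph{integer circuitation}:
\begin{equation}\label{E:IC}
\int_\gamma v\in2\pi\Z\quad\text{for $\ppi$-a.e.\ $\gamma$, for every $\mu$-test plan $\ppi$ concentrated on closed curves.}
\end{equation}
His main result \cite[Theorem 1.1]{Bia} concerns $MCP(K,N)$ spaces which are non-branching or have $m=\mathcal H^N$. There \eqref{E:IC} is also sufficient, $fw\in W^{1,2}(X,m;\C)$, and $w$ is unique up to countably many constants. The geometry enters through the democratic plans of Lott and Villani \cite{LV}, which join almost all pairs of points of a small ball with bounded compression. On the other hand, \cite[Example 6.3]{Bia} shows that \eqref{E:IC} is not sufficient in general. Two questions remain.

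\begin{problem*}
\begin{enumerate}
\item How little can be assumed on $(X,d,m)$ for \eqref{E:IC} to be sufficient?
\item Which condition on $v$ replaces \eqref{E:IC} when nothing is assumed on $(X,d,m)$?
\end{enumerate}
\end{problem*}

Throughout the paper $(X,d)$ is complete and separable, and $m$ is a Borel measure which is finite on bounded sets. We fix $p\in[1,2]$, with conjugate exponent $q$, and use test plans with barycenter in $L^q$ (Definition \ref{D:plan}). The choice $p=1$ corresponds to the plans of \cite{Bia}, and $p=2$ to the usual definition of $W^{1,2}$. Our answer to the first question consists of two theorems.

\begin{theorem}\label{T:main}
Assume that for $m$-a.e.\ point there are a bounded open neighborhood $U$ and a concave nondecreasing function $\Theta:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{E:EE}
\int u^p\log u^p\,dm\le\Theta\big(\|\lip u\|_{L^p(m)}\big)
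\end{equation}
for all Lipschitz $u\ge0$ vanishing outside $U$ with $\|u\|_{L^p(m)}=1$, and
\begin{equation}\label{E:int}
\int_1^\infty\frac{\Theta(s)}{s^2}\,ds<\infty .
\end{equation}
Then for every $0\neq f\in W^{1,2}(X,m)$ there is an at most countable partition $\{\Omega_j\}_j$ of $\{f\neq0\}$ into sets of positive measure such that, for every $v$ as in \eqref{E:mu}:
\begin{enumerate}
\item equation \eqref{E:main} has a solution $w:X\to\Sone$ if and only if $v$ has integer circuitation;
\item every such solution satisfies $fw\in W^{1,2}(X,m;\C)$;
\item if $w$ is one solution, the others are exactly the functions $\sum_jc_j\ind_{\Omega_j}w$ with $c_j\in\Sone$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $\Theta:[0,\infty)\to[0,\infty)$ be concave, with $\Theta(0)=0$ and $\Theta(s)/\sqrt s$ nondecreasing, and assume that \eqref{E:int} fails. Then there is a compact metric probability space $(X,d,m)$ with the following properties, for every $p\in[1,2]$. Inequality \eqref{E:EE} holds with $U=X$, and for $f\equiv1$ there is a bounded $v$ with integer circuitation such that \eqref{E:main} has no solution $w:X\to\Sone$.
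\end{theorem}

For instance, $\Theta(s)=O\big(s/(\log s)^{1+\eps}\big)$ is enough, while $\Theta(s)=s/\log(e^2+s)$ is not. A classical Sobolev inequality corresponds to $\Theta(s)=O(\log s)$.

To list some concrete cases, let $N_U(r)$ be the least integer $N\ge3$ such that the bounded set $U$ is covered by $N$ sets of diameter at most $r$ together with a set of measure at most $r^2$. This number is always finite.

\begin{corollary}\label{C:classes}
The conclusion of Theorem \ref{T:main} holds in each of the following cases.
\begin{enumerate}
\item[(a)] Almost every point has a neighborhood $U$ such that, for some $r>p$ and $C>0$, all Lipschitz $u$ vanishing outside $U$ satisfy $\|u\|_r\le C(\|u\|_p+\|\lip u\|_p)$.
\item[(b)] The measure $m$ is locally doubling and supports a weak local $(1,p)$-Poincar\'e inequality.
\item[(c)] We have $p=2$, the space is $CD(K,\infty)$, and almost every point has a bounded open neighborhood $U$ with
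\begin{equation}\label{E:loglog}
\int_0^1\log\log N_U(r)\,dr<\infty .
\end{equation}
\end{enumerate}
\end{corollary}

The spaces in \cite[Theorem 1.1]{Bia} are locally doubling and carry democratic plans \cite[Example 7.2]{Bia}. Hence they satisfy a local $(1,1)$-Poincar\'e inequality \cite{LV}, and fall under (b) for every $p$. So do all $CD(K,N)$ spaces \cite{Raj}. In (a) no scale invariance is required. Case (c) contains infinite dimensional spaces, for example Hilbert spaces with a Gaussian measure whose covariance has eigenvalues $O(n^{-1-\eps})$.

The second question is answered by passing from closed to almost closed curves.

\begin{theorem}\label{T:general}
Let $(X,d,m)$ be arbitrary, and let $f,\mu,v$ be as in \eqref{E:mu}. Equation \eqref{E:main} has a solution $w:X\to\Sone$ if and only if
\begin{equation}\label{E:AIC}
\lim_{n\to\infty}\int\Big(1-\cos\int_\gamma v\Big)\,d\ppi_n(\gamma)=0
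\end{equation}
for every sequence of $\mu$-test plans $\ppi_n$ whose initial and final marginals are $\mu$ and such that $\|d(\gamma(0),\gamma(1))\|_{L^\infty(\ppi_n)}\to0$. Every solution satisfies $fw\in W^{1,2}(X,m;\C)$.
\end{theorem}

We add some comments on the scope of these results.

\smallskip

Theorem \ref{T:sharp} says that \eqref{E:int} is the exact threshold among the inequalities \eqref{E:EE}. It does not say that \eqref{E:EE} is necessary for an individual space. What we deduce from \eqref{E:EE} is the existence of \emph{diffuse} test plans, those for which the law of $(\gamma(0),\gamma(1))$ is absolutely continuous with respect to $\mu\times\mu$. Proposition \ref{P:converse} shows that this step cannot be avoided in a class of spaces which is stable under products and quotients.

\smallskip

We do not know whether \eqref{E:IC} is sufficient on every branching $MCP(K,N)$ space with an arbitrary measure, or on $CD(K,\infty)$ spaces violating \eqref{E:loglog}. Theorem \ref{T:general} does apply to these spaces.

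\subsection{Outline of the proofs and plan of the paper}

Sections \ref{S:notation} and \ref{S:setting} fix the language and rewrite \eqref{E:main} as an identity along curves.

In Section \ref{S:w} we construct $w$. In a general space we let the test plans act on $L^2(\mu,\C)$, twisted by $e^{i\int_\gamma v}$, and apply the mean ergodic argument of Alaoglu and Birkhoff \cite{AB}. The resulting criterion is analogous to the characterization of coboundaries by essential values in ergodic theory \cite{Sch}. We then show that \eqref{E:IC} suffices when there are enough diffuse plans. This is a variant of the construction in \cite[Sections 5 and 6]{Bia} for equivalence classes of positive measure.

The main step is in Section \ref{S:diffuse}, where diffuse plans are produced from an inequality for scalar functions. By duality, we must find couplings of bounded entropy whose cost for the distance $d_g$, weighted by a function $g$, is small uniformly in $\|g\|_p\le1$. Dualities of this kind appear in \cite{ADS,Sav}, and in the construction of pencils of curves from doubling and a Poincar\'e inequality \cite{DEKS,FO}. In place of these two assumptions we use the entropic optimal transport problem with cost $\lambda d_g$. The logarithm of its optimal density has slope at most $2\lambda g$, and the density is doubly stochastic. Therefore \eqref{E:EE} bounds its entropy in terms of $\lambda\|g\|_p$ alone. Summing over dyadic $\lambda$, as in the Herbst argument \cite{Led}, leads to \eqref{E:int}. Entropy--energy inequalities were used to bound diameters by Bakry and Ledoux \cite{BL}.

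Section \ref{S:W12} passes from $m$ to $\mu$ and proves Theorems \ref{T:main} and \ref{T:general} and Corollary \ref{C:classes}. Section \ref{S:counter} proves Theorem \ref{T:sharp} with a quotient of an infinite dimensional torus.

\section{Notation}\label{S:notation}

We identify $\Sone$ with the unit circle of $\C$, and set $\T=\R/\Z$. The letter $C$ denotes constants which may change from line to line. The slope of a function $u$ is
\[
\lip u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},
\]
with value $0$ at isolated points. We write $\Ent(\rho)=\int\rho\log\rho\,dm$. Convergence of measures is narrow convergence.

The Borel subset of $C([0,1];X)$ formed by the Lipschitz curves of constant speed is denoted by $\Gamma$. For $\gamma\in\Gamma$ the length is $L(\gamma)$, and
\[
e_t(\gamma)=\gamma(t),\qquad\int_\gamma g=L(\gamma)\int_0^1g(\gamma(t))\,dt .
\]
The reversed curve is $R\gamma$, the restriction to $[s,t]$ is $R_{s,t}\gamma$, and $\gamma*\eta$ is $\gamma$ followed by $\eta$. All of them are parametrized on $[0,1]$ with constant speed. The \emph{barycenter} of a measure $\ppi$ on $\Gamma$ is the measure on $X$ defined by
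\[
\int g\,d\Bary(\ppi)=\int\Big(\int_\gamma g\Big)d\ppi(\gamma),\qquad g\ge0\text{ Borel}.
\]
On $[0,1]$ we shall use the measure $\bar{\mathcal L}=\mathcal L^1+\delta_0+\delta_1$.

\section{Setting and preliminary computations}\label{S:setting}

In the first two subsections $\mu$ is any Borel measure on $X$ which is finite on bounded sets. The material there is standard, see \cite{ADS,AILP,GP,Sav} and \cite[Section 3]{Bia}.

\subsection{Test plans}

\begin{definition}\label{D:plan}
A \emph{$\mu$-test plan} is a finite Borel measure $\ppi$ on $\Gamma$ such that
\[
(e_0)_\sharp\ppi\ll\mu,\qquad(e_1)_\sharp\ppi\ll\mu,\qquad\Bary(\ppi)=b\mu\ \text{ with }b\in L^1(\mu)\cap L^q(\mu).
\]
We call $(e_0)_\sharp\ppi$ and $(e_1)_\sharp\ppi$ its \emph{marginals}. The plan is \emph{diffuse} if $(e_0,e_1)_\sharp\ppi\ll\mu\times\mu$. A property holds for \emph{a.e.\ curve} if it holds $\ppi$-a.e.\ for every test plan $\ppi$.
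\end{definition}

The following operations preserve the class of test plans.
\begin{enumerate}
\item[(P1)] Reversal, multiplication by a bounded nonnegative Borel function, and countable sums with sufficiently small positive coefficients. In particular every test plan is equivalent to one with marginals at most $\mu$: divide by $1+\rho_0\circ e_0+\rho_1\circ e_1$, where $\rho_0,\rho_1$ are the densities of the marginals.
\item[(P2)] Passing to the image of $\ppi\times\bar{\mathcal L}\times\bar{\mathcal L}$, restricted to $\{s<t\}$, under $(\gamma,s,t)\mapsto R_{s,t}\gamma$. Indeed $\mu(N)=0$ implies $\bar{\mathcal L}(\gamma^{-1}(N))=0$ for a.e.\ curve.
\item[(P3)] Concatenation of finitely many consecutive curves, each of which is distributed according to a test plan. The barycenters add.
\end{enumerate}

\begin{remark}
In \cite{Bia} one has $q=\infty$ and no condition on the marginals. This gives the same condition \eqref{E:IC}. Constant loops play no role, and moving the base point of a nonconstant loop to a uniformly distributed time makes the marginals absolutely continuous, without changing the barycenter or the circuitation.
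\end{remark}

\subsection{Cotangent vector fields along curves}

A Borel function $u$ belongs to $S^2(\mu)$ if it has a \emph{weak upper gradient}, that is, a function $0\le G\in L^2(\mu)$ with $|u(\gamma(1))-u(\gamma(0))|\le\int_\gamma G$ for a.e.\ curve. By (P2), this is equivalent to the following: for a.e.\ curve, $u\circ\gamma$ agrees $\bar{\mathcal L}$-a.e.\ with an absolutely continuous function $u_\gamma$, and $|u_\gamma'|\le L(\gamma)\,G\circ\gamma$. The least $G$ is denoted by $|Du|$, and $W^{1,2}=S^2\cap L^2$. Complex functions are treated componentwise.

The cotangent module $L^2(T^*X,\mu)$ is an $L^2$-normed $L^\infty$-module with a linear map $D$, defined on $S^2(\mu)$, such that $Du$ has pointwise norm $|Du|$. The \emph{simple} elements $v=\sum_{j=1}^n\ind_{A_j}Du_j$, where $\{A_j\}$ is a Borel partition, are dense. For simple $v$ set
\[
\Lambda_\gamma(t,v)=\sum_j\ind_{A_j}(\gamma(t))\,(u_j)_\gamma'(t).
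\]
For a.e.\ curve we have
\begin{equation}\label{E:Lambda}
|\Lambda_\gamma(t,v)|\le L(\gamma)\,|v|(\gamma(t))\quad\text{for a.e.\ }t .
\end{equation}

For general $v$, fix simple $v_n$ with $\sum_n\|v_n-v\|_2<\infty$, and Borel representatives of the functions involved. Let $\Gamma_v$ be the Borel set of curves along which all these functions are in $W^{1,1}(0,1)$ and $\Lambda_\gamma(\cdot,v_n)$ converges in $L^1(0,1)$. Since $\sum_n|v_n-v|\in L^2(\mu)$, a.e.\ curve belongs to $\Gamma_v$. Call the limit $\Lambda_\gamma(\cdot,v)$. Up to negligible sets of curves it is independent of the choices made, is $L^\infty(\mu)$-linear in $v$, and satisfies \eqref{E:Lambda}. We define
\[
\int_\gamma v=\int_0^1\Lambda_\gamma(t,v)\,dt,\qquad c(\gamma)=\exp\Big(i\int_\gamma v\Big).
\]
The set $\Gamma_v$ is stable under $R$ and $R_{s,t}$, and a change of variables gives $\int_{R_{s,t}\gamma}v=\int_s^t\Lambda_\gamma(\tau,v)\,d\tau$. Likewise $c(R\gamma)=\overline{c(\gamma)}$ for $\gamma\in\Gamma_v$, and $c(\gamma*\eta)=c(\gamma)c(\eta)$ for $\gamma*\eta\in\Gamma_v$.

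\subsection{The space of solutions}

From here to the end of Section \ref{S:w}, $\mu$ is a probability measure and $v\in L^2(T^*X,\mu)$.

\begin{lemma}\label{L:curves}
A Borel function $w:X\to\Sone$ belongs to $S^2(\mu)$ and solves \eqref{E:main} if and only if
\begin{equation}\label{E:curves}
w(\gamma(1))=c(\gamma)\,w(\gamma(0))\quad\text{for a.e.\ curve.}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{E:main} gives $w_\gamma'=iw_\gamma\Lambda_\gamma(\cdot,v)$, and \eqref{E:curves} follows by integration.

Conversely, \eqref{E:curves} and \eqref{E:Lambda} show that $|v|$ is a weak upper gradient of $w$. By (P2) we have $w_\gamma(t)=w_\gamma(0)\exp(i\int_0^t\Lambda_\gamma(\tau,v)\,d\tau)$ for a.e.\ curve. So if $\omega$ is the real or imaginary part of $Dw-iwv$, then $\Lambda_\gamma(\cdot,\omega)=0$ for a.e.\ curve. Let $\omega'=\sum_j\ind_{A_j}Du_j$ be simple. By \eqref{E:Lambda} applied to $\omega'-\omega$, the function $\ind_{A_j}|\omega'-\omega|+\ind_{X\setminus A_j}|Du_j|$ is a weak upper gradient of $u_j$. Hence $|\omega'|\le|\omega'-\omega|$, and letting $\omega'\to\omega$ we get $\omega=0$.
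\end{proof}

In particular \eqref{E:IC} is necessary for the existence of a solution.

A function $u$ is \emph{invariant} if $u(\gamma(1))=u(\gamma(0))$ for a.e.\ curve. The Borel sets with invariant indicator form a $\sigma$-algebra $\mathcal I$, and the invariant functions are the $\mathcal I$-measurable ones. By Lemma \ref{L:curves}, all solutions of \eqref{E:main} are obtained from one of them by multiplication with the invariant $\Sone$-valued functions.

Let $\mathcal H_v$ be the space of all functions in $L^2(\mu,\C)$ which satisfy \eqref{E:curves}, without any constraint on the modulus.

\begin{lemma}\label{L:support}
There are $\Omega_v\in\mathcal I$ and $w_v\in\mathcal H_v$ such that $|w_v|=\ind_{\Omega_v}$ and every element of $\mathcal H_v$ vanishes a.e.\ outside $\Omega_v$. Thus \eqref{E:main} has an $\Sone$-valued solution if and only if $\mu(\Omega_v)=1$.
\end{lemma}

\begin{proof}
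Let $\{\psi_n\}$ be dense in $\mathcal H_v$. Each $|\psi_n|$ is invariant, so the sets $A_n=\{\psi_n\ne0\}\setminus\bigcup_{k<n}\{\psi_k\ne0\}$ belong to $\mathcal I$. Take $\Omega_v=\bigcup_nA_n$ and $w_v=\sum_n\ind_{A_n}\psi_n/|\psi_n|$.
\end{proof}

\section{Construction of the phase $w$}\label{S:w}

\subsection{General spaces}

Let $\mathcal S$ be the convex set of test plans with both marginals equal to $\mu$. It contains the plan carried by the constant curves. Define
\[
\Delta(v)=\lim_{\delta\searrow0}\ \sup\Big\{\int(1-\Re c)\,d\ppi:\ \ppi\in\mathcal S,\ d(\gamma(0),\gamma(1))\le\delta\ \ \ppi\text{-a.e.}\Big\}.
\]
Condition \eqref{E:AIC} says that $\Delta(v)=0$. We prove a quantitative form of the criterion.

\begin{proposition}\label{P:defect}
We have $\mu(X\setminus\Omega_v)\le\Delta(v)\le2\mu(X\setminus\Omega_v)$.
\end{proposition}

\begin{proof}
{\it Step 1: the upper bound.} Let $\ppi$ be as in the definition of $\Delta(v)$. The curves starting outside $\Omega_v$ contribute at most $2\mu(X\setminus\Omega_v)$. For the others $1-\Re c\le|c-1|=|w_v(\gamma(1))-w_v(\gamma(0))|$. So they contribute at most $2\|w_v-\phi\|_1+\delta\Lip(\phi)$, for every bounded Lipschitz $\phi$. Let $\delta\to0$, and then $\phi\to w_v$ in $L^1(\mu)$.

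\smallskip
{\it Step 2: a semigroup of contractions.} For $\ppi\in\mathcal S$ define a contraction $T_\ppi$ of $L^2(\mu,\C)$ by
\[
(T_\ppi\psi)\,\mu=(e_1)_\sharp\big(c\,(\psi\circ e_0)\,\ppi\big).
\]
Given $\ppi,\ppi'\in\mathcal S$, join the curves of $\ppi$ to those of $\ppi'$, independently given the junction point. By (P3) the result is in $\mathcal S$, and its operator is $T_{\ppi'}T_\ppi$. Hence the operators $T_\ppi$ form a convex semigroup.

Their common fixed points belong to $\mathcal H_v$. Indeed
\[
\int|\psi(\gamma(1))-c(\gamma)\psi(\gamma(0))|^2\,d\ppi=2\|\psi\|_2^2-2\Re\langle T_\ppi\psi,\psi\rangle,
\]
and every test plan $\ppi$ is absolutely continuous with respect to an element of $\mathcal S$. For the last claim, reduce to marginals at most $\mu$, take $(\ppi+R_\sharp\ppi)/2$, and add constant curves.

Now let $B_1,\dots,B_J$ be Borel subsets of $X\setminus\Omega_v$. Consider the closure in $L^2(\mu,\C)^J$ of the set of vectors $(T_\ppi\ind_{B_j})_{j\le J}$, $\ppi\in\mathcal S$. It is convex and is mapped into itself by every $T_\ppi$. Its unique element of least norm is therefore a common fixed point, and so vanishes outside $\Omega_v$. It also vanishes on $\Omega_v$, because $\Omega_v$ is invariant. Thus
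\begin{equation}\label{E:ergodic}
\inf_{\ppi\in\mathcal S}\sum_{j\le J}\|T_\ppi\ind_{B_j}\|_1=0 .
\end{equation}

\smallskip
{\it Step 3: the lower bound.} Fix $\delta,\eps>0$. Choose a countable Borel partition $\{B_j\}$ of $X$ into sets of diameter at most $\delta$, such that $B_1,\dots,B_J\subset X\setminus\Omega_v$ cover $X\setminus\Omega_v$ up to measure $\eps$. Take $\ppi\in\mathcal S$ for which the sum in \eqref{E:ergodic} is less than $\eps$.

Disintegrate $\ppi=\int\ppi_{y,j}\,d\varpi(y,j)$ with respect to the point $y=\gamma(1)$ and the index $j$ such that $\gamma(0)\in B_j$. Let $\ppi'$ be the image of $\int\ppi_{y,j}\times\ppi_{y,j}\,d\varpi$ under $(\gamma,\eta)\mapsto\gamma*R\eta$. Then $\ppi'\in\mathcal S$, and the two endpoints of $\ppi'$-a.e.\ curve lie in the same $B_j$. Moreover
\[
\int_{e_0^{-1}(B_j)}c\,d\ppi'=\int_{X\times\{j\}}\Big|\int c\,d\ppi_{y,j}\Big|^2d\varpi\le\int_{X\times\{j\}}\Big|\int c\,d\ppi_{y,j}\Big|\,d\varpi=\|T_\ppi\ind_{B_j}\|_1 .
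\]
Summing over $j\le J$ gives $\int(1-\Re c)\,d\ppi'\ge\mu(X\setminus\Omega_v)-2\eps$.
\end{proof}

\subsection{Spaces with diffuse plans}

Consider the property
\begin{equation}\label{E:D}
\text{there is a diffuse $\mu$-test plan whose initial marginal is equivalent to $\mu$.}
\end{equation}

\begin{proposition}\label{P:diffuse}
Assume \eqref{E:D}. Then $\mu$ is purely atomic on $\mathcal I$, and $\mu(\Omega_v)=1$ for every $v$ with integer circuitation.
\end{proposition}

\begin{proof}
{\it Step 1: a maximal diffuse plan.} For a diffuse plan write $(e_0,e_1)_\sharp\ppi=\kappa\,\mu\times\mu$. Taking a countable sum, we find a diffuse plan $\bar\ppi$ for which $E=\{\kappa>0\}$ has maximal measure. Dividing by $1+\kappa\circ(e_0,e_1)$, we may assume $\kappa\le1$. By maximality, $(\gamma(0),\gamma(1))\in E$ almost everywhere for every diffuse plan. Hence $E$ is symmetric up to a null set, and by \eqref{E:D} almost all its sections have positive measure. Write
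\[
\bar\ppi=\iint\bar\ppi_{x,y}\,d\mu(x)\,d\mu(y),
\]
where $\bar\ppi_{x,y}$ has mass $\kappa(x,y)$ and is carried by the curves from $x$ to $y$.

Let $\ppi$ be a test plan with marginals at most $\mu$. The measure $d\mu(x)\,d\ppi(\gamma)\,d\bar\ppi_{x,\gamma(0)}(\eta)$ has $\eta$-marginal at most $\bar\ppi$ and $\gamma$-marginal at most $\ppi$. Its image under $\eta*\gamma$ is therefore a test plan. This plan is diffuse, since the law of $(x,\gamma(1))$ is at most $\mu\times\mu$. Applying this also to $R_\sharp\ppi$, we obtain
\begin{equation}\label{E:Einv}
\ind_E(x,\gamma(0))=\ind_E(x,\gamma(1))\quad\text{for $\mu\times\ppi$-a.e.\ }(x,\gamma).
\end{equation}

\smallskip
{\it Step 2: existence.} Set $k(x,y)=\kappa(x,y)^{-1}\int c\,d\bar\ppi_{x,y}$ on $E$, and $k=0$ elsewhere. As in Step 1, the image of
\[
d\mu(x)\,d\ppi(\gamma)\,d\bar\ppi_{x,\gamma(0)}(\eta)\,d\bar\ppi_{x,\gamma(1)}(\eta')
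\]
under $\eta*\gamma*R\eta'$ is a test plan. It is carried by closed curves, so \eqref{E:IC} gives $c(\eta')=c(\gamma)c(\eta)$ almost everywhere.

First take for $\ppi$ the constant curves with law $\mu$. We find that $c$ is $\bar\ppi_{x,y}$-a.e.\ constant for a.e.\ $(x,y)$, so that $|k|=\ind_E$. For general $\ppi$ we average in $\eta,\eta'$ and use \eqref{E:Einv}, which gives
\[
k(x,\gamma(1))=c(\gamma)\,k(x,\gamma(0))\quad\text{for $\mu\times\ppi$-a.e.\ }(x,\gamma).
\]
Thus for every Borel set $A$ the function $\int_Ak(x,\cdot)\,d\mu(x)$ belongs to $\mathcal H_v$, and so vanishes a.e.\ outside $\Omega_v$. It follows that $k=0$ a.e.\ on $X\times(X\setminus\Omega_v)$. Since almost all sections of $E$ have positive measure, $\mu(X\setminus\Omega_v)=0$.

\smallskip
{\it Step 3: atoms.} Let $B$ be the nonatomic part of $(X,\mathcal I,\mu)$, and split it into invariant sets $B_1,\dots,B_n$ of equal measure. Up to a null set, $E\cap(B\times X)\subset\bigcup_jB_j\times B_j$, and the last set has measure at most $1/n$. So $E\cap(B\times X)$ is negligible, and $\mu(B)=0$.
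\end{proof}

\section{Construction of diffuse test plans}\label{S:diffuse}

In this section $\nu$ is a probability measure on $X$ with bounded support. A \emph{coupling} is a measure $\sigma$ on $X\times X$ with both marginals $\nu$, and $H(\sigma)\in[0,\infty]$ is its relative entropy with respect to $\nu\times\nu$. The functional $H$ is convex and lower semicontinuous.

We use the following classical result on the Schr\"odinger problem, see \cite[Theorems 1.1 and 1.2]{DG}. If $\mathsf c\ge0$ is a bounded Borel function on $\supp\nu\times\supp\nu$, then $H(\sigma)+\int\mathsf c\,d\sigma$ has a minimizer among couplings. Its density is $e^{\alpha(x)+\beta(y)-\mathsf c(x,y)}$ with $\alpha,\beta\in L^\infty(\nu)$.

\begin{definition}\label{D:kernel}
Let $\lambda>0$. A \emph{$\lambda$-kernel} is a function $P:X\times X\to(0,\infty)$ such that:
\begin{enumerate}
\item $\log P$ is Lipschitz, and $\int P(x,y)\,d\nu(x)=\int P(y,x)\,d\nu(x)=1$ for every $y\in X$;
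\item there is $0\le g\in C_b(X)$ with $\|g\|_{L^p(\nu)}\le1$ such that $\lip\big(\log P(x,\cdot)\big)\le2\lambda g$ on $X$, for every $x\in X$.
\end{enumerate}
We denote by $h(\lambda)$ the supremum of $H(P\,\nu\times\nu)$ over all $\lambda$-kernels.
\end{definition}

\begin{proposition}\label{P:key}
Assume that
\begin{equation}\label{E:sum}
\sum_{j\ge1}2^{-j}h(2^j)<\infty .
\end{equation}
Then for every $k\ge1$ there is a diffuse $\nu$-test plan $\ppi_k$ with both marginals $\nu$ such that
\[
\Bary(\ppi_k)=b_k\nu,\qquad\|b_k\|_{L^q(\nu)}\le\eps_k:=\sum_{j>k}2^{-j}h(2^j).
\]
\end{proposition}

\begin{proof}
Embed $X$ isometrically as a closed subset of a separable Banach space $\B$. We work with curves in $\B$, and check at the end that they stay in $X$. Let $\mathcal K$ be the closed convex set of couplings with $H(\sigma)\le h(2^k)$.

For $0\le g\in C_b(\B)$ let $d_g(x,y)$ be the infimum of $\int_\gamma g$ over the polygonal curves in $\B$ from $x$ to $y$. This is a pseudodistance, and comparison with segments gives
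\begin{equation}\label{E:dg}
d_g(x,y)\le\|g\|_\infty\|x-y\|,\qquad\limsup_{y'\to y}\frac{d_g(y,y')}{\|y-y'\|}\le g(y).
\end{equation}

\smallskip
{\it Step 1: couplings of small cost.} We claim that
\begin{equation}\label{E:cheap}
\inf_{\sigma\in\mathcal K}\int d_g\,d\sigma\le\eps_k\|g\|_{L^p(\nu)}\quad\text{for all }0\le g\in C_b(\B).
\end{equation}
By homogeneity it suffices to bound the left side by $\eps_k$ when $\|g\|_{L^p(\nu)}\le1$. For $\lambda>0$ let
\[
F(\lambda)=\min_\sigma\Big\{\frac{H(\sigma)}\lambda+\int d_g\,d\sigma\Big\},
\]
and let $\sigma_\lambda$ be the minimizer, with density $P(x,y)=e^{\alpha(x)+\beta(y)-\lambda d_g(x,y)}$. The marginal conditions say that, $\nu$-a.e.,
\[
\beta(y)=-\log\int e^{\alpha(x)-\lambda d_g(x,y)}d\nu(x),\qquad\alpha(x)=-\log\int e^{\beta(y)-\lambda d_g(x,y)}d\nu(y).
\]
We use these formulas to define $\alpha$ and $\beta$ on all of $X$. Both functions are then $\lambda$-Lipschitz for $d_g$, so $\log P$ is $2\lambda$-Lipschitz for $d_g$ in each variable. By \eqref{E:dg}, $P$ is a $\lambda$-kernel. Hence $H(\sigma_\lambda)\le h(\lambda)$.

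Using $\sigma_{2\lambda}$ as a competitor for $F(\lambda)$, we obtain
\begin{equation}\label{E:herbst}
F(\lambda)\le F(2\lambda)+\frac{H(\sigma_{2\lambda})}{2\lambda}\le F(2\lambda)+\frac{h(2\lambda)}{2\lambda}.
\end{equation}
Moreover $F(\lambda)\to0$ as $\lambda\to\infty$. To see this, take a finite Borel partition $\{Q_l\}$ of $\supp\nu$ whose elements have small diameter, except for one of small measure. The coupling $\sum_l\nu(Q_l)^{-1}\nu|_{Q_l}\times\nu|_{Q_l}$, with null sets omitted, has finite entropy, and its cost is arbitrarily small by \eqref{E:dg}.

Iterating \eqref{E:herbst} now gives $\int d_g\,d\sigma_{2^k}\le F(2^k)\le\eps_k$. Since $\sigma_{2^k}\in\mathcal K$, this proves \eqref{E:cheap}.

\smallskip
{\it Step 2: duality.} Let $\mathcal Q$ be the convex set of probability measures $\ppi$ on the constant speed curves of $\B$ such that $\int L\,d\ppi<\infty$ and $(e_0,e_1)_\sharp\ppi\in\mathcal K$. Then
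\begin{equation}\label{E:cheap2}
\inf_{\ppi\in\mathcal Q}\int g\,d\Bary(\ppi)\le\eps_k\|g\|_{L^p(\nu)}\quad\text{for all }0\le g\in C_b(\B).
\end{equation}
Indeed, enumerate the finite strings of points of a countable dense subset of $\B$. Join $x$ to $y$ by the first polygonal curve of least cost among those whose intermediate vertices form one of the first $n$ strings. This choice is Borel and has bounded length on $\supp\nu\times\supp\nu$. Its cost decreases to $d_g(x,y)$ as $n\to\infty$, so \eqref{E:cheap2} follows from \eqref{E:cheap}.

In the space of finite signed measures on $\B$, with the weak topology induced by $C_b(\B)$, consider the convex sets
\[
\mathcal A=\{\Bary(\ppi)+\xi:\ \ppi\in\mathcal Q,\ \xi\ge0\},\qquad\mathcal B=\{b\nu:\ b\ge0,\ \|b\|_{L^q(\nu)}\le\eps_k\}.
\]
The set $\mathcal B$ is compact, by weak$^*$ compactness in $L^q(\nu)$. If it did not meet the closure of $\mathcal A$, the Hahn--Banach theorem would give $g\in C_b(\B)$ with
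\[
\inf_{a\in\mathcal A}\int g\,da>\sup_{a\in\mathcal B}\int g\,da .
\]
Since $\xi\geq 0$ is arbitrary, $g\ge0$. The right side is then $\eps_k\|g\|_{L^p(\nu)}$, which contradicts \eqref{E:cheap2}. The topology is metrizable on nonnegative measures, so there are $\ppi^n\in\mathcal Q$, $\xi_n\ge0$ and $b\nu\in\mathcal B$ with
\begin{equation}\label{E:conv}
\Bary(\ppi^n)+\xi_n\to b\nu .
\end{equation}

\smallskip
{\it Step 3: compactness.} By \eqref{E:conv} and Prokhorov's theorem, $\sup_n\int L\,d\ppi^n<\infty$ and the barycenters are tight. Given $\eps>0$, choose compact sets $C_j\subset\B$, $j\geq1$, with
\[
\nu(\B\setminus C_j)\le\eps2^{-j},\qquad\sup_n\Bary(\ppi^n)(\B\setminus C_j)\le\eps4^{-j}.
\]
Let $C_j'$ be the closed $2^{-j}$-neighborhood of $C_j$. A curve which starts in $C_j$ and leaves $C_j'$ has length at least $2^{-j}$ outside $C_j$. So, apart from a set of $\ppi^n$-measure at most $2\eps$, the curves lie in the compact set $\bigcap_jC_j'$. Their Lipschitz constants are their lengths. By Chebyshev's inequality and the Ascoli theorem, $\{\ppi^n\}$ is tight in $C([0,1];\B)$.

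Let $\ppi$ be a limit point. Then $(e_0,e_1)_\sharp\ppi\in\mathcal K$, and $\ppi$ is carried by Lipschitz curves because the Lipschitz constant is lower semicontinuous. For $\phi\in C_b(\B)$ with $\inf\phi>0$, the arclength integral of $\phi$ is lower semicontinuous on $C([0,1];\B)$, if we give it the value $+\infty$ on nonrectifiable curves. Hence, if $\ppi_k$ is obtained from $\ppi$ by reparametrizing with constant speed, \eqref{E:conv} yields $\Bary(\ppi_k)\le b\nu$.

In particular $\ppi_k$-a.e.\ curve starts in the closed set $X$ and has zero length outside it. It is therefore contained in $X$. Finally $\ppi_k$ is diffuse, since the elements of $\mathcal K$ have finite entropy.
\end{proof}

\section{The case of a $W^{1,2}$ amplitude}\label{S:W12}

We return to $(X,d,m)$, with $f$ and $\mu$ as in \eqref{E:mu}.

\subsection{From the ambient measure to $\mu$}

The arguments of this subsection adapt those of \cite[Section 7]{Bia}.

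\begin{lemma}\label{L:restrict}
If $\ppi$ is an $m$-test plan and $\delta>0$, the restriction of $\ppi$ to $\{\gamma:\min|f_\gamma|\ge\delta\}$ is a $\mu$-test plan. It is diffuse if $\ppi$ is.
\end{lemma}

\begin{proof}
The marginals and the barycenter $bm$ of the restriction are concentrated on $\{|f|\ge\delta\}$, where $m$ and $\mu$ are equivalent. The density of the barycenter with respect to $\mu$ is a multiple of $b/f^2$, which lies in $L^1(\mu)$. It is bounded if $q=\infty$. For $q<\infty$ we have $\int(b/f^2)^qf^2\,dm\le\delta^{2-2q}\int b^q\,dm$.
\end{proof}

\begin{lemma}\label{L:product}
In any metric measure space, if $w:X\to\Sone$ solves \eqref{E:main}, then $fw\in W^{1,2}(X,m;\C)$. A weak upper gradient is $G=(|Df|^2+f^2|v|^2)^{1/2}$.
\end{lemma}

\begin{proof}
Set $|v|=0$ on $\{f=0\}$, and note that $G\in L^2(m)$. Let $\ppi$ be an $m$-test plan. Apply Lemmas \ref{L:restrict} and \ref{L:curves} to the plan of subcurves in (P2). We find that, for $\ppi$-a.e.\ $\gamma$,
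\[
|w(\gamma(t))-w(\gamma(s))|\le\int_{R_{s,t}\gamma}|v|
\]
for $\bar{\mathcal L}\times\bar{\mathcal L}$-a.e.\ $s<t$ such that $f_\gamma$ has no zero in $[s,t]$. We may also assume $\int_\gamma G<\infty$. Then on the relatively open set $\{f_\gamma\ne0\}$ the function $w\circ\gamma$ agrees $\bar{\mathcal L}$-a.e.\ with a locally absolutely continuous function $w_\gamma$, with $|w_\gamma|=1$ and $|w_\gamma'|\le L(\gamma)\,|v|\circ\gamma$.

The product $\psi=f_\gamma w_\gamma$, extended by zero, is continuous on $[0,1]$ and agrees with $(fw)\circ\gamma$ at $0$ and $1$. On $\{f_\gamma\ne0\}$ it satisfies $|\psi'|\le L(\gamma)\,G\circ\gamma$. Integrating up to the first zero and from the last zero of $f_\gamma$, if there are any, we get $|\psi(1)-\psi(0)|\le\int_\gamma G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Combine Lemma \ref{L:support}, Proposition \ref{P:defect} and Lemma \ref{L:product}.
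\end{proof}

To a bounded open set $U$ with $m(U)>0$ we associate
\begin{equation}\label{E:nu}
\chi=C_U\min\{1,\dist(\cdot,X\setminus U)\},\qquad\nu=\chi^pm,
\end{equation}
where $C_U$ is chosen so that $\nu$ is a probability measure. If $U=X$, the function $\chi$ is constant. We call $U$ \emph{good} if this $\nu$ satisfies \eqref{E:sum}.

\begin{proposition}\label{P:good}
If good sets cover $m$-almost all of $X$, then the conclusion of Theorem \ref{T:main} holds.
\end{proposition}

\begin{proof}
By separability, countably many good sets $U$ suffice. For each of them Proposition \ref{P:key} provides plans $\ppi_k$. Since $\chi$ is bounded, they are diffuse $m$-test plans. Restrict them to the sets $\{\min|f_\gamma|\ge1/n\}$, and sum over $U,k,n$ with small positive coefficients. By Lemma \ref{L:restrict} we obtain a diffuse $\mu$-test plan.

Suppose that its initial marginal vanishes on a set $A$ with $\mu(A)>0$. Choose $U$ and $n$ such that $A'=A\cap\{|f|\ge2/n\}$ has $\nu(A')>0$. Then $\ppi_k$-a.e.\ curve starting in $A'$ has $\min|f_\gamma|<1/n$, and hence $\int_\gamma|Df|\ge1/n$. So for every $k$
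\[
\frac{\nu(A')}n\le\int|Df|\,b_k\,d\nu\le\eps_k\big\||Df|\big\|_{L^p(\nu)} .
\]
The last norm is finite because $p\le2$, and $\eps_k\to0$. This is a contradiction.

Thus $\mu$ satisfies \eqref{E:D}. Let $\Omega_j$ be the atoms of $\mathcal I$ given by Proposition \ref{P:diffuse}, modified on $\mu$-null sets so as to partition $\{f\ne0\}$. Points (1) and (3) follow from that proposition and Lemmas \ref{L:curves} and \ref{L:support}. Point (2) is Lemma \ref{L:product}.
\end{proof}

\subsection{Entropy estimates}

Let $U,\chi,\nu$ be as in \eqref{E:nu}, let $\lambda\ge1$, and let $P$ be a $\lambda$-kernel. The constants below do not depend on $\lambda$ or $P$. For $x\in X$ define
\[
u_x=\chi\,P(x,\cdot)^{1/p}.
\]
This function is Lipschitz, vanishes outside $U$, and has $\|u_x\|_{L^p(m)}=1$. Its slope satisfies
\[
\lip u_x\le P(x,\cdot)^{1/p}\,(\lip\chi+2\lambda g\chi).
\]
Since $\int P(x,y)\,d\nu(x)=1$ for all $y$, the kernel disappears when we average in $x$:
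\begin{equation}\label{E:energy}
\Big(\int\|\lip u_x\|_{L^p(m)}^p\,d\nu(x)\Big)^{1/p}\le\|\lip\chi\|_{L^p(m)}+2\lambda\|g\|_{L^p(\nu)}\le C\lambda .
\end{equation}
For the same reason,
\begin{equation}\label{E:entropy}
H(P\,\nu\times\nu)=\int\Ent(u_x^p)\,d\nu(x)-\Ent(\chi^p).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $U$ be one of the neighborhoods in the statement, with $m(U)>0$. Apply \eqref{E:EE} to $u_x$. By Jensen's inequality, \eqref{E:energy} and \eqref{E:entropy},
\[
h(\lambda)\le\Theta(C\lambda)+C .
\]
As $\Theta$ is nondecreasing, \eqref{E:int} implies \eqref{E:sum}. So $U$ is good, and Proposition \ref{P:good} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:classes}]
{\it Cases (a) and (b).} If $u\geq0$ and $\|u\|_p=1$, Jensen's inequality and the assumption in (a) give
\[
\Ent(u^p)\le\frac p{r-p}\log\int u^r\,dm\le\frac{pr}{r-p}\log\big(C(1+\|\lip u\|_p)\big).
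\]
So Theorem \ref{T:main} applies. Case (b) reduces to (a) by the Sobolev--Poincar\'e inequality of Haj\l asz and Koskela \cite[Theorem 5.1]{HK} on small balls.

\smallskip
{\it Case (c).} In a $CD(K,\infty)$ space, the descending slope of the entropy at $u^2m$ for the Wasserstein distance $W_2$ is $2\||Du|\|_2\le2\|\lip u\|_2$ \cite[Theorem 9.3]{AGS}. Together with $K$-convexity, this gives the HWI inequality of Otto and Villani \cite{OV}:
\begin{equation}\label{E:HWI}
\Ent(u^2)\le\Ent(\rho)+2\|\lip u\|_2\,W_2(u^2m,\rho m)+\frac{|K|}2W_2^2(u^2m,\rho m).
\end{equation}
Here $u\ge0$ is Lipschitz, and $u^2,\rho$ are bounded probability densities with bounded support.

Fix $r\in(0,1)$. Split $U$ into Borel sets $Q_0,\dots,Q_N$, with $N=N_U(r)$, $m(Q_0)\le r^2$ and $\diam Q_l\le r$ for $l\ge1$. Omitting null sets, define
\[
\rho_x=\chi^2\sum_l\frac{\ind_{Q_l}}{\nu(Q_l)}\int_{Q_l}P(x,y)\,d\nu(y).
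\]
We have $\rho_x\le\chi^2/\nu(Q_l)$ on $Q_l$, and $\int\rho_x\,d\nu(x)=\chi^2$. Therefore
\[
\int\Ent(\rho_x)\,d\nu(x)\le\Ent(\chi^2)+\sum_l\nu(Q_l)\log\frac1{\nu(Q_l)}\le\Ent(\chi^2)+\log(N+1).
\]
The measures $u_x^2m$ and $\rho_xm$ give the same mass to each $Q_l$, so
\[
\int W_2^2(u_x^2m,\rho_xm)\,d\nu(x)\le\sum_l\nu(Q_l)(\diam Q_l)^2\le Cr^2 .
\]
Integrate \eqref{E:HWI} in $x$, and use \eqref{E:energy}, \eqref{E:entropy} and the Cauchy--Schwarz inequality. We obtain
\[
h(\lambda)\le2\log N_U(r)+C\lambda r\qquad\text{for }\lambda\ge1,\ 0<r<1 .
\]
In particular $h$ is finite. Let $r_j=\mathcal L^1(\{r\in(0,1):\log N_U(r)>2^{j/2}\})$. By \eqref{E:loglog}, $\sum_{j\ge1}r_j<\infty$. Since $N_U$ is nonincreasing, for large $j$ the choice $r=r_j+2^{-j}$ gives $2^{-j}h(2^j)\le C(2^{-j/2}+r_j)$. So $U$ is good, and Proposition \ref{P:good} applies.
\end{proof}

\section{Construction of the counterexamples}\label{S:counter}

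\subsection{Quotients by an involution}

Let $(Y,d_Y,m_Y)$ be a complete separable metric probability space with a measure preserving isometric involution $\iota$. Assume that there is a Lipschitz function $\zeta:Y\to\Sone$ with $\zeta\circ\iota=-\zeta$. Give $Y/\iota$ the distance $\min\{d_Y(y,y'),d_Y(y,\iota y')\}$ and the image measure.

Since $d_Y(y,\iota y)\ge2/\Lip(\zeta)$, the projection is a double covering and a local isometry. Thus test plans on $Y$ project to test plans. Conversely, a test plan on $Y/\iota$ lifts to a test plan on $Y$, by giving equal weight to the two lifts of each curve.

The function $\zeta^2=z_1+iz_2$ is well defined and Lipschitz on $Y/\iota$. Consider the bounded cotangent vector field
\[
v_\zeta=\tfrac12(z_1Dz_2-z_2Dz_1).
\]

\begin{lemma}\label{L:twist}
\begin{enumerate}
\item If no nonzero test plan on $Y$ is carried by curves with $\gamma(1)=\iota\gamma(0)$, then $v_\zeta$ has integer circuitation.
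\item If all invariant functions on $Y$ are a.e.\ constant, then $Dw=iwv_\zeta$ has no $\Sone$-valued solution on $Y/\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\gamma$ be a lift of $\gamma$, and write $\zeta\circ\tilde\gamma=e^{i\theta}$ with $\theta$ Lipschitz. Then $\Lambda_\gamma(\cdot,v_\zeta)=\theta'$, so $c(\gamma)=\zeta(\tilde\gamma(1))/\zeta(\tilde\gamma(0))$. For a closed curve $\gamma$ this equals $1$ unless $\tilde\gamma(1)=\iota\tilde\gamma(0)$, which proves (1).

Suppose that $w$ is a solution, and view it as a function on $Y$. By Lemma \ref{L:curves}, $w\bar\zeta$ is invariant. It has modulus $1$ and changes sign under $\iota$, so it is not constant. This proves (2).
\end{proof}

\subsection{An infinite dimensional torus}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
{\it Step 1: the space.} By the assumptions, $\Theta_0=\Theta/(4\pi)$ is an increasing homeomorphism of $[0,\infty)$. Set $L_j=1/\Theta_0^{-1}(j)$ for $j\ge1$. Then
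\begin{equation}\label{E:div}
\sum_jL_j=\int_0^\infty\frac{\lfloor\Theta_0(s)\rfloor}{s^2}\,ds=\infty .
\end{equation}
Let $Y=\prod_{j\geq1}\T$, with the Haar probability $m_Y$ and the distance
\[
d_Y(y,y')=\sum_j\min\{L_j\,d_\T(y_j,y_j'),\,2^{-j}\}.
\]
This distance induces the product topology, so $Y$ is compact. Define
\[
\iota(y)=(y_j+\tfrac12)_j,\qquad\zeta(y)=e^{2\pi iy_1},\qquad X=Y/\iota,\qquad v=v_\zeta .
\]

\smallskip
{\it Step 2: the field $v$.} If $d_Y(y,y')<2^{-n}$, then $d_Y(y,y')\ge\sum_{j\le n}L_jd_\T(y_j,y_j')$. Using fine partitions, we see that a curve from $y$ to $\iota y$ has length at least $\frac12\sum_{j\le n}L_j$ for every $n$. By \eqref{E:div}, no such curve is Lipschitz.

Next, move the $j$-th coordinate at a constant speed, starting from a point with law $m_Y$. This defines a test plan whose barycenter is a multiple of $m_Y$. So invariant functions on $Y$ are preserved by a dense group of translations, and are therefore a.e.\ constant. By Lemma \ref{L:twist}, $v$ has integer circuitation and \eqref{E:main} has no solution.

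\smallskip
{\it Step 3: auxiliary concave functions.} Let $s>0$ and $t=\Theta_0(s)$. If $L_js\le1$, concavity gives $L_js\le t/j$. If $L_js\ge1$, the monotonicity of $\Theta_0(s)/\sqrt s$ gives $L_js\le(t/j)^2$. In both cases $1+L_j^2s^2\le(1+t^2/j^2)^2$. Define $B_0=0$ and
\[
B_n(s)=2\int_0^n\log\Big(1+\frac{\Theta_0(s)^2}{\tau^2}\Big)d\tau .
\]
As a function of $t=\Theta_0(s)$, the right side has derivative $4\arctan(n/t)$, which is positive, decreasing and at most $2\pi$. Hence $B_n$ is concave in $s$, and
\begin{equation}\label{E:B}
B_n\le2\pi\Theta_0=\tfrac12\Theta,\qquad B_j(s)-B_{j-1}(s)\ge\log(1+L_j^2s^2).
\end{equation}

\smallskip
{\it Step 4: the entropy inequality.} A positive Lipschitz probability density $\phi$ on $\T$ satisfies $|\phi-1|\le\|\phi'\|_1$. By Jensen's inequality,
\begin{equation}\label{E:circle}
\int_\T\phi\log\phi\le\log\int_\T\phi^2\le\log\big(1+\|\phi'\|_1^2\big).
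\end{equation}

Let $\rho>0$ be a Lipschitz probability density on $Y$. Denote by $E_j$ the average in the first $j$ variables, and set
\[
\rho_j=E_j\rho,\qquad M_j=\frac{E_j(\lip\rho)}{\rho_j}.
\]
Under the probability $\rho\,m_Y$, the function $M_j$ is the conditional expectation of $M_{j-1}$ given $(y_l)_{l>j}$. Its mean is $\|\lip\rho\|_1$.

Apply \eqref{E:circle} to $\phi=\rho_{j-1}/\rho_j$ as a function of $y_j$. Since $|\partial_j\rho|\le L_j\lip\rho$, we have $\|\phi'\|_1\le L_jM_j$. Using \eqref{E:B}, and then the conditional Jensen inequality for $B_{j-1}$, we get
\begin{align*}
\int\rho\log\frac{\rho_{j-1}}{\rho_j}\,dm_Y&\le\int\big(B_j(M_j)-B_{j-1}(M_j)\big)\rho\,dm_Y\\
&\le\int\big(B_j(M_j)-B_{j-1}(M_{j-1})\big)\rho\,dm_Y .
\end{align*}
Summing over $j\le n$ gives
\[
\int\rho\log\frac\rho{\rho_n}\,dm_Y\le\int B_n(M_n)\,\rho\,dm_Y\le\tfrac12\Theta\big(\|\lip\rho\|_1\big).
\]
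As $n\to\infty$, $\rho_n\to1$ uniformly, so the same bound holds for $\int\rho\log\rho\,dm_Y$.

Finally, let $u\ge0$ be Lipschitz on $X$ with $\|u\|_p=1$. Lift it to $Y$, which preserves slopes and integrals, and take $\rho=(u^p+\eps)/(1+\eps)$. By H\"older's inequality, $\|\lip\rho\|_1\le p\|\lip u\|_p\le2\|\lip u\|_p$. Since $\frac12\Theta(2s)\le\Theta(s)$, letting $\eps\to0$ gives \eqref{E:EE}.
\end{proof}

\subsection{Necessity of diffuse plans}

The same construction gives a converse to Proposition \ref{P:diffuse}.

\begin{proposition}\label{P:converse}
Let $\mu$ be a probability measure on $X$ for which all invariant functions are a.e.\ constant. Let $Y=X\times X\times\T$, with the product measure and the $\ell^2$ product distance, and let $\iota(x,y,t)=(y,x,t+\frac12)$. If on $Y/\iota$ equation \eqref{E:main} has an $\Sone$-valued solution for every bounded $v$ with integer circuitation, then $\mu$ satisfies \eqref{E:D}.
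\end{proposition}

\begin{proof}
Let $u$ be a bounded invariant function on $Y$. Test plans may move one variable and keep the other two fixed. So the integral of $u$ against a bounded function of two of the variables is invariant in the third, and hence constant. It follows that $u$ is constant.

Apply Lemma \ref{L:twist} with $\zeta=e^{2\pi it}$. By (2) and the hypothesis, $v_\zeta$ does not have integer circuitation. By (1), some nonzero test plan on $Y$ joins the points $(x,y,t)$ to $(y,x,t+\frac12)$. Its projection on the first factor is a nonzero $\mu$-test plan joining $x$ to $y$. This plan is diffuse, because the law of the initial point $(x,y,t)$ is absolutely continuous.

So the set $E$ in Step 1 of the proof of Proposition \ref{P:diffuse} has positive measure. The proof of \eqref{E:Einv} does not use \eqref{E:D}, and shows that $y\mapsto\mu(\{x:(x,y)\in E\})$ is invariant. This function is therefore a positive constant. Since $E$ is symmetric, \eqref{E:D} follows.
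\end{proof}

\end{document}
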